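\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}
\title[Secondary classes and Lie groups]
{Secondary classes of foliations that Lie groups do not detect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that almost all secondary characteristic classes of
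foliations of large codimension vanish on every flat bundle whose
structure group is a connected Lie group. In each codimension
$n\geq 2$ we determine the classes of top degree that vanish on all
such bundles.
\end{abstract}
\maketitle

\section{Introduction}
Let $W_n$ be the Lie algebra of formal vector fields on $\R^n$. By
the work of Bott--Haefliger \cite{bh} and Bernstein--Rozenfeld, the
continuous cohomology $H^\bullet(W_n)$ provides characteristic
classes for foliations of codimension $n$ with framed normal bundle,
see \cite{fuks}. These are the secondary classes. Whether they are
linearly independent on smooth foliations has been a basic question
since their discovery.

The explicit computations in the literature rest on Lie groups.
Kamber--Tondeur \cite{kt} and Baker \cite{baker} used flat bundles
whose fiber is a homogeneous space. Heitsch \cite{heitsch} used
intransitive actions on spheres and obtained many more independent
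classes, and Hurder \cite{hurder81} enlarged these families by
changing the framing. Surveys can be found in \cite{hurder09,
hurder23}. In the other direction, Pittie \cite{pittie} and Yamato
\cite{yamato} studied which classes vanish on parabolic, conformal
and projective homogeneous foliations. Heitsch--Hurder \cite{hh},
Hurder--Katok \cite{hk} and Stuck \cite{stuck} proved vanishing
theorems under hypotheses on the dynamics or on the linear holonomy.
This leaves the question of how far the method can go: is every
nonzero secondary class detected by some action of some Lie group?

We show that the answer is negative, and that asymptotically almost
no class is detected. Let $\cZ_n\subset H^\bullet(W_n)$ consist of
the classes that vanish on all flat bundles associated to all smooth
actions of connected Lie groups on $n$-manifolds, with any framing.
Nothing is assumed about the dimension of the group, its orbits, or
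the holonomy representation. We prove in Theorem \ref{thm:main} that
\[
\dim\cZ_n/\dim H^\bullet(W_n)=1-O(n^{-1/2}).
\]
Among the classes $h_1h_Ic_J$ that generalize the Godbillon--Vey
class, the proportion that can be detected lies between
$e^{-3\sqrt n}$ and $e^{-\sqrt n/100}$ for large $n$, so the order
of the exponent is exact. Theorem \ref{thm:top} is not asymptotic.
For every $n\geq 2$, the classes of top degree of oriented foliations
form a space of dimension $p(n)$, the number of partitions of $n$,
and Lie groups detect exactly a one dimensional quotient of it. For
example, if $n=2$ and $e$ is the Euler class, then
$e\,h_1(c_1^2-3c_2)$ always vanishes.

We do not decide the independence question for arbitrary smooth
foliations. Our theorems say that a positive answer would need
holonomy that does not lie in a connected Lie group. They do not
apply to examples obtained by surgery or obstruction theory, such as
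those of \cite{hurder24}.

The proof is a dichotomy. If the Lie algebra of the group contains no
$\so_m$ with $m$ close to $n$, then the generators $h_i$ with $i$ odd
and close to $n$ act as zero. This is shown with the Weil measures of
\cite{hh, hk}. If it contains such a subalgebra, then finite
dimensionality forces the curvature matrix to be close to a scalar
matrix, and most Chern forms of weight $n$ vanish identically.

Section 2 reviews the secondary classes and gives two vanishing
lemmas for Weil measures. Section 3 treats the two sides of the
dichotomy and counts the classes. Section 4 deals with the top
degree.

\section{Secondary classes and Weil measures}
In this section $\F$ is a smooth foliation of codimension $n$ on an
oriented manifold $M$, not necessarily compact, and $N$ is its normal
bundle. The orientation of $M$ is no restriction, since real
cohomology injects into that of a finite cover. We fix notation in
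Section 2.1, and prove the vanishing lemmas in Sections 2.2 and 2.3.

\subsection{The classes}
Let $C=\R[c_1,\dots,c_n]$ be the algebra of invariant polynomials on
$\gl_n$, and $C_k$ its part of weight $k$, where $c_i$ has weight
$i$. By the theorem of Gelfand--Fuchs, $H^\bullet(W_n)$ is the
cohomology of
\[
\Lambda(h_1,\dots,h_n)\otimes C/C_{>n},\qquad dh_i=c_i .
\]
In positive degrees it has the Vey basis, see \cite{fuks, hurder24}.
This consists of the monomials $h_Ic_J$, with $I=(i_1<i_2<\cdots)$
and $J=(j_1\leq j_2\leq\cdots)$, such that
\begin{equation}\label{eq:vey}
|J|\leq n,\qquad i_1+|J|>n,\qquad i_1\leq j_1,
\end{equation}
where $|J|=\sum j_k$. The monomials with $i_1=1$ span the subspace
\[
\cR_n=h_1\Lambda(h_2,\dots,h_n)\otimes C_n,\qquad
\dim\cR_n=2^{n-1}p(n).
\]

Denote by $\I$ the ideal of forms on $M$ that are locally divisible
by a transverse volume form. Given a Bott connection on $N$, each
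$P\in C_n$ defines a closed form in $\I$, again written $P$. A change
of Bott connection changes it by an element of $d\I$. If $N$ is
framed, $h_i$ is represented by the transgression of $c_i$. On a
plaque the framing is a map to $GL_n(\R)$, and $h_i$ restricts to a
constant multiple of the pull-back of $\tr(f^{-1}df)^{2i-1}$.

For a leafwise form $\alpha$ and $\Phi\in\I$, the product
$\alpha\wedge\Phi$ is well defined, and the differential of a form in
$\I$ involves only derivatives along the leaves. It therefore makes
sense for Borel forms in $\I$ that are smooth along the leaves. If
$\beta$ is such a form of degree $\dim M-1$, with compact support,
and $\beta$ and $d\beta$ are bounded, then
\begin{equation}\label{eq:stokes}
\int_M d\beta=0 .
\end{equation}
To see this, use a partition of unity subordinate to foliation charts
and integrate over the plaques first.

Let $S_k=GL_k(\R)/O_k$ be the space of Euclidean metrics on $\R^k$.
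It is a simply connected symmetric space of nonpositive curvature,
and its $GL_k^+(\R)$-invariant forms are closed. We need the
invariant volume form $v$ and, for odd $m$, the form
\[
y_m=\tr (g^{-1}dg)^{2m-1}.
\]
The pull-back of $y_m$ to $GL_k(\R)$ is cohomologous, through left
invariant forms, to a nonzero multiple of $\tr(f^{-1}df)^{2m-1}$.

Fix a smooth metric on $N$, a closed form $\Phi\in\I$ with compact
support, and a saturated Borel set $B\subset M$. A \emph{flat
subquotient} of $N$ over $B$ is the quotient $Q$ of two nested Borel
fields of subspaces of $N|_B$, of constant ranks, that are invariant
under linear holonomy. It has an induced metric. In a flat frame over
a plaque, this metric is a map to $S_k$, where $k$ is the rank of
$Q$. Passing to a subspace or a quotient is a Lipschitz map between
spaces of metrics, so the derivatives of these maps are bounded over
compact subsets of $M$. Pulling back an invariant form $y$ we get a
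leafwise form $y(Q)$, and we put
\[
\mu_y(Q,B)=\int_B y(Q)\wedge\Phi .
\]
When $y=v$ we take $Q=N$ and assume it to be oriented. The countably
additive function $\mu_y(N,\cdot)$ is the Weil measure of \cite{hh}
evaluated on $\Phi$. By \eqref{eq:stokes} it does not depend on the
metric, and it is unchanged if we add to $\Phi$ the differential of a
compactly supported form in $\I$.

\subsection{Invariant subbundles}
The first lemma lets us replace a bundle by an associated graded
bundle. Its proof is the reduction to the zero eigenspace of an Euler
element, in the form used in \cite[Lemma 2.1]{st}.

\begin{lem}\label{lem:add}
Let $Q'\subset Q$ be a flat Borel subbundle, with $0\neq Q'\neq Q$.
Then
\[
\mu_{y_m}(Q,B)=\mu_{y_m}(Q',B)+\mu_{y_m}(Q/Q',B).
\]
If $Q=N$, then $\mu_v(N,B)=0$.
\end{lem}
\begin{proof}
Let $l$ be the rank of $Q'$ and $\mathsf P\subset GL_k(\R)$ the
stabilizer of $\R^l$. For $y=v$ we use its subgroup of positive
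determinant. Let $\pi:S_k\to S_l\times S_{k-l}$ send a metric to the
induced metrics, and regard $S_l\times S_{k-l}$ also as the set of
block diagonal metrics.

Since $\mathsf P$ is transitive on $S_k$, the $\mathsf P$-invariant
forms are the cochains of its Lie algebra relative to a group of
block diagonal orthogonal matrices. The Euler element
$X=\mathrm{diag}(1_l,0)$ commutes with this group, and $\ad X$ has
eigenvalues $0$ and $1$ on the Lie algebra. Split $y$ into
eigenvectors of $L_X=d\iota_X+\iota_Xd$. They are closed, and those
with nonzero eigenvalue are exact. The component of eigenvalue zero
is $\pi^*(y|_{S_l\times S_{k-l}})$. Hence
\[
y-\pi^*(y|_{S_l\times S_{k-l}})=d\eta
\]
with $\eta$ invariant under $\mathsf P$. In particular $\eta$ has
constant norm. In flat frames adapted to $Q'$ it pulls back to a well
defined, locally bounded Borel leafwise form on $B$. We apply
\eqref{eq:stokes} to $1_B\,\eta\wedge\Phi$. It remains to note that
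$y_m$ restricts to the sum of the forms $y_m$ of the two factors, and
that $v$ restricts to zero.
\end{proof}

\subsection{Invariant symmetric subspaces}
The second lemma belongs to the circle of results in \cite{hk,
stuck}. We give a direct proof, because we have no bound on the
distance between the metric and the invariant structure.

\begin{lem}\label{lem:geodesic}
Suppose that for each $p\in B$ we are given a complete connected
totally geodesic submanifold $\Sigma_p$ of the space of metrics on
$Q_p$. Suppose that this field is Borel and invariant under holonomy,
and that $y$ restricts to zero on every $\Sigma_p$. Then
$\mu_y(Q,B)=0$.
\end{lem}
\begin{proof}
Consider one such submanifold $\Sigma\subset S_k$. Let $\rho$ be the
distance to $\Sigma$, and let $H:[0,1]\times S_k\to S_k$ be the
geodesic homotopy from the nearest point projection onto $\Sigma$ to
the identity. Then $|\partial_tH|=\rho$. The curvature being
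nonpositive, the projection and all the maps $H_t$ are
$1$-Lipschitz. Therefore the form
$\eta=\int_0^1\iota_{\partial_t}H^*y\,dt$ satisfies
\[
d\eta=y,\qquad |\eta|\leq c\rho,
\]
with $c$ depending only on $y$. Choose a smooth function
$\varphi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on
$[2,\infty)$. For $L>0$ the form $\varphi(\rho/L)\eta$ is bounded,
and
\[
d\big(\varphi(\rho/L)\eta\big)=\varphi(\rho/L)\,y
+L^{-1}\varphi'(\rho/L)\,d\rho\wedge\eta .
\]
The last term is bounded independently of $L$, and is supported where
$L\leq\rho\leq 2L$.

These forms depend naturally on $\Sigma$, so they pull back to Borel
leafwise forms on $B$. By \eqref{eq:stokes}, the pull-back of the
right hand side has integral zero against $\Phi$ over $B$. We let
$L\to\infty$ and use dominated convergence.
\end{proof}

\section{Actions of Lie groups}
Let $G$ be a connected Lie group acting smoothly on a connected
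$n$-manifold $T$. Given a manifold $X$ and a homomorphism
$\pi_1X\to G$, the flat bundle
\[
E=(\widetilde X\times T)/\pi_1X
\]
carries a foliation of codimension $n$, whose normal bundle is the
tangent bundle along the fibers. The frame bundle $\Fr(E)$ of this
normal bundle carries a framed foliation of codimension $n$.

\begin{dfn}
We denote by $\cZ_n\subset H^\bullet(W_n)$ the space of classes whose
image in $H^\bullet(\Fr(E);\R)$ is zero for all $G$, $T$, $X$ and all
homomorphisms $\pi_1X\to G$.
\end{dfn}

A class in $\cZ_n$ vanishes on every framed foliation that is pulled
back from some $E$. This includes the transversely homogeneous
foliations modeled on connected Lie groups.

We may assume that $G$ acts effectively, so that its Lie algebra $\g$
is an algebra of vector fields on $T$. Let $K\subset G$ be a maximal
compact subgroup and $g$ a $K$-invariant metric on $T$. A reduction
of the structure group to $K$ gives a metric on $N$. In a flat
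trivialization $U\times T$ of $E$ it has the form
\begin{equation}\label{eq:metric}
g^u=\sigma(u)^*g,\qquad \sigma:U\to G .
\end{equation}
In the rest of this section $n$ is larger than a suitable absolute
constant, and $s$ is an integer with $1\leq s\leq n/3$. In Section
3.1 we assume that $\g$ has no subalgebra isomorphic to the compact
algebra $\so_{n-s+1}$, and in Section 3.2 that it has one. Section
3.3 combines the two cases.

\subsection{Groups without a large orthogonal subalgebra}
Let $\g_x$ be the isotropy algebra of $x\in T$. The orbit through $x$
has tangent space $\tau_x=\g/\g_x$ and normal space
$\nu_x=T_xT/\tau_x$. Let $T_d$ be the set where $\dim\tau_x=d$, and
$T'_d\subset T_d$ the subset where $\g_x$ acts trivially on $\nu_x$.
These are $G$-invariant Borel sets.

\begin{lem}\label{lem:density}
The set $T_d\setminus T_d'$ has measure zero.
\end{lem}
\begin{proof}
Let $x\in T_d$ be a Lebesgue density point of $T_d$. Take
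$Y_1,\dots,Y_d\in\g$ spanning $\tau_x$, and $Y\in\g_x$. The field
$Y\wedge Y_1\wedge\dots\wedge Y_d$ vanishes on $T_d$, so its first
derivative vanishes at $x$. This says that the derivative of $Y$ at
$x$ has image in $\tau_x$.
\end{proof}

We now construct invariant structures on $\tau$. Let $\overline G$ be
the group of real points of the Zariski closure of $\Ad G$. We recall
that its Lie algebra has the same derived algebra as $\ad\g$. For a
subspace $z\subset\g$, let $H_z\subset\overline G$ be its stabilizer.
Choose a composition series of the $H_z$-module $\g/z$. The image of
$H_z$ in the automorphism group of each irreducible factor is
reductive, so by \cite{mostow} the factor has a metric for which this
image is stable under taking adjoints. The $H_z$-orbit $\Sigma$ of
this metric is complete, connected and totally geodesic.

These choices can be made equivariantly and measurably in $z$.
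Indeed, all the conditions are semialgebraic. By definable choice
\cite[Chapter 6]{vdd}, the orbits of $\overline G$ on the
Grassmannians of $\g$ have a semialgebraic set of representatives,
over which the series and the metrics can be chosen
semialgebraically. The series and the orbits $\Sigma$ are invariant
under $H_z$, so they can be transported by $\overline G$ to all other
$z$. Taking $z=\g_x$, we obtain a $G$-invariant Borel filtration of
$\tau$, together with $G$-invariant Borel fields $\Sigma$ for its
factors.

\begin{lem}\label{lem:large}
Let $m$ be odd, with $m>9$ and $2m>n$. If $y_m$ is not zero on one of
these submanifolds $\Sigma$, then $\g$ contains $\so_m$.
\end{lem}
\begin{proof}
Let $\h$ be the Lie algebra of the image of $H_z$ on the factor in
question. It is reductive and acts faithfully on a space of dimension
at most $n$. The hypothesis implies that the invariant cochain
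\[
(Y_1,\dots,Y_{2m-1})\longmapsto
\sum_\pi\mathrm{sgn}(\pi)\tr(Y_{\pi(1)}\cdots Y_{\pi(2m-1)})
\]
is not zero on $\h$. This cochain is the transgression of an
invariant polynomial of degree $m$. Thus some simple ideal of $\h_\C$
has a basic invariant of degree $m$. As $m$ is odd and larger than
$9$, the ideal is $\fsl_k(\C)$ with $k\geq m$, or $\so_{2m}(\C)$.

The inequality $n<2m$ excludes $\so_{2m}(\C)$. It also shows that
there is only one ideal of the first kind, and that it acts as the
standard representation, or its dual, plus a trivial one. The ideal
and this summand are therefore defined over $\R$, so
$\h\supset\fsl_k(\R)$. By Levi's theorem this subalgebra lifts to the
derived algebra of the Lie algebra of $\overline G$, and from there
to $\g$.
\end{proof}

\begin{prop}\label{prop:small}
Suppose that $\g$ does not contain $\so_{n-s+1}$. If $P\in C_n$ and
$I$ contains an odd index $m>n-s$, then $h_IP$ vanishes in
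$H^\bullet(\Fr(E);\R)$.
\end{prop}
\begin{proof}
Let $M$ be $\Fr(E)$ or its orientation cover. By Poincar\'e duality
it suffices to show that $\int h_I\wedge P\wedge\psi=0$ for every
closed $\psi$ with compact support. The form
$\Phi=h_{I\setminus m}\wedge P\wedge\psi$ is closed and lies in $\I$,
and $h_m$ is leafwise cohomologous to a multiple of $y_m(N)$. So we
have to prove $\mu_{y_m}(N,M)=0$. By Lemma \ref{lem:density} we may
replace $M$ by the saturated set $B$ corresponding to some $T'_d$.

Divide $B$ according to the ranks of the factors of $\tau$. Lemmas
\ref{lem:add}, \ref{lem:geodesic} and \ref{lem:large} give
\[
\mu_{y_m}(N,B)=\mu_{y_m}(\tau,B)+\mu_{y_m}(\nu,B)=\mu_{y_m}(\nu,B).
\]
By \eqref{eq:metric}, the metric of $\nu$ on a plaque $U\times\{x\}$
of $E$ is the composition of $\sigma$ with the map that sends
$\gamma\in G$ to the metric induced by $\gamma^*g$ on $\nu_x$. The
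identity component $G_x^0$ of the isotropy group acts trivially on
$\nu_x$, so this map factors through $G/G_x^0$. That manifold has
dimension $d\leq n<2m-1$. Hence $y_m(\nu)=0$.
\end{proof}

\subsection{Groups with a large orthogonal subalgebra}
We now suppose that $\g\supset\so_{n-s+1}$. The corresponding
subgroup is compact, and we choose $K$ to contain it. Let $\nabla$ be
the Levi-Civita connection of $g$.

Fix $x\in T$. The isotropy subalgebra of $x$ in $\so_{n-s+1}$ has
codimension at most $n<2(n-s+1)-4$. For large $k$, every subalgebra
of $\so_k$ of codimension less than $2k-4$ contains a conjugate of
$\so_{k-1}$, by the classification of maximal subalgebras
\cite{dynkin}. So a copy of $\so_{n-s}$ fixes $x$ and preserves $g$.
It acts nontrivially on $T_xT$, since an isometry of a connected
manifold is determined by its $1$-jet at a point. As $n<2(n-s)$, we
have
\[
T_xT=V\oplus\R^s,
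\]
where $V$ is the standard representation and $\R^s$ is trivial. We
write $\so(V)$ for this subalgebra of $\g$.

For $Y\in\g$ the Lie derivative $L_Y\nabla$ is a symmetric tensor of
type $(1,2)$. Let $A(Y)\in S^2V^*\otimes V$ be the corresponding
component of its value at $x$. The next lemma is where the finite
dimensionality of $\g$ enters.

\begin{lem}\label{lem:jets}
For every $Y\in\g$ there are $a\in V^*$ and $b\in V$ such that
\[
A(Y)(w,w')=a(w)w'+a(w')w+\langle w,w'\rangle b .
\]
\end{lem}
\begin{proof}
The $\so(V)$-module $S^2V^*\otimes V$ is the sum of the two copies of
$V$ in the statement and two nonisomorphic irreducible modules of
traceless tensors. Viewed as quadratic vector fields, the first
consists of the gradients of harmonic cubics, and the second of the
harmonic divergence free fields that are tangent to the spheres about
the origin.

The map $A$ is equivariant. If the lemma fails, its image contains
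one of the two traceless modules, say $\mathcal U$, and an
irreducible submodule $\mathcal U'\subset\g$ maps onto $\mathcal U$.
The module $\mathcal U$ does not occur in tensors of rank at most
two. So the elements of $\mathcal U'$ have zero $1$-jet at $x$, and
their quadratic parts are exactly the elements of $\mathcal U$. A
nonzero iterated bracket of these quadratic parts is then the leading
term of an element of $\g$. It suffices to show that $\mathcal U$
generates an infinite dimensional Lie algebra.

After complexification, choose coordinates $w_1,w_2,p_1,p_2,\dots$ on
$V$ in which the quadratic form is $2(w_1p_1+w_2p_2)+\cdots$. Let
$Z=\sum Z^i\partial_{w_i}$ be a divergence free quadratic field in
$w_1,w_2$, and put
\[
Z_c=Z+c\sum_{i,j}p_i\,\frac{\partial Z^i}{\partial w_j}\,
\partial_{p_j}.
\]
Then $Z_1$ is the gradient of the harmonic cubic $\sum p_iZ^i$. The
field $Z_{-1/2}$ is harmonic and divergence free, and it annihilates
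the quadratic form. Thus $\mathcal U_\C$ contains all the $Z_c$ for
one of these two values of $c$. The field $Z_c$ projects to $Z$ in
the $w$-plane. The fields $Z$ are the Hamiltonian fields of binary
cubics, and these generate the Hamiltonian fields of the binary forms
of all degrees $\geq3$. This is a contradiction.
\end{proof}

To use the lemma we need the Schur polynomials $s_\lambda$, regarded
as invariant polynomials on $\gl_n$. For $P\in C_n$, a scalar $\xi$
and a matrix $Z$, write
\[
P(\xi\cdot1+Z)=\sum_{|\lambda|\leq n}a_\lambda(P)\,
\xi^{\,n-|\lambda|}s_\lambda(Z),
\]
and define
\[
C_n(s)=\{P\in C_n:\ a_\lambda(P)=0\text{ for all }\lambda
\text{ with }\lambda_{3s+1}\leq2\}.
\]
This subspace depends only on $n$ and $s$.

\begin{prop}\label{prop:big}
Suppose that $\g$ contains $\so_{n-s+1}$. Then $E$ has a Bott
connection for which the Chern form of every $P\in C_n(s)$ is
identically zero.
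\end{prop}
\begin{proof}
We take the Bott connection whose restriction to the fibers of $E$ is
the Levi-Civita connection of \eqref{eq:metric}. We compute at a
point $(u,x)$, in a flat trivialization with $\sigma(u)=1$. Let
$\theta^1,\dots,\theta^n$ be an orthonormal coframe at $x$ adapted to
$V\oplus\R^s$. The curvature is the sum of a part of degree two in
the $\theta^i$ and of the mixed part
\[
R^k_j=\sum_i d_u\Gamma^k_{ij}\wedge\theta^i ,
\]
where $\Gamma^k_{ij}$ are the Christoffel symbols of $g^u$. Since $P$
has weight $n$, only the mixed part contributes to the Chern form.
The tensor $d_u\Gamma$ is $L_{d\sigma}\nabla$, so Lemma
\ref{lem:jets} applies to it.

Let $\Lambda$ be the exterior algebra of the cotangent space of $E$
at our point, and $\mathfrak a\subset\Lambda$ the ideal generated by
the last $s$ of the $\theta^i$. Then $\mathfrak a^{s+1}=0$. For
$j,k\leq n-s$ we get
\[
R^k_j\equiv\xi\,\delta^k_j+a_j\wedge\theta^k+b_k\wedge\theta^j
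\pmod{\mathfrak a},
\]
where $a_j,b_k$ are $1$-forms and $\xi=\sum a_i\wedge\theta^i$.
Consequently
\[
R=\xi\cdot1+F+D,
\]
where $D$ has entries in $\mathfrak a$, and $F$ factors through the
free $\Lambda$-supermodule of rank $(2s|2)$. The even generators
account for the last $s$ rows and the last $s$ columns. The two odd
generators account for the terms $a_j\wedge\theta^k$ and
$b_k\wedge\theta^j$.

It remains to prove that $s_\lambda(F+D)=0$ if
$\lambda_{3s+1}\geq3$. Let $k=|\lambda|$, and let $e_\lambda$ be the
central idempotent of the symmetric group attached to $\lambda$. The
entries of $F+D$ are even, so $s_\lambda(F+D)$ is a constant multiple
of $\tr\big(e_\lambda(F+D)^{\otimes k}\big)$. Expanding, we get a
linear combination of the terms
\[
\tr\big(e_\lambda\,(F^{\otimes(k-j)}\otimes D^{\otimes j})\big),
\qquad j\leq s .
\]
By the branching rule $e_\lambda=\sum_\kappa e_\lambda e_\kappa$,
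where $\kappa$ is obtained from $\lambda$ by removing $j$ boxes. Each
such $\kappa$ has $\kappa_{2s+1}\geq3$. By the hook theorem
\cite{br}, $e_\kappa$ annihilates the $(k-j)$-th tensor power of a
superspace of dimension $(2s|2)$. As $F^{\otimes(k-j)}$ factors
equivariantly through such a tensor power,
$e_\kappa F^{\otimes(k-j)}=0$.
\end{proof}

\subsection{Counting the classes}
We first check that $C_n(s)$ is almost all of $C_n$.

\begin{lem}\label{lem:count}
For $s=\lfloor\sqrt n/30\rfloor$ and $n$ large, $C_n(s)$ has
codimension at most $e^{\sqrt n}$ in $C_n$.
\end{lem}
\begin{proof}
Put $r=3s$. A partition with $\lambda_{r+1}\leq2$ is determined by
its first $r$ rows and its first two columns. For any $t>0$, the
number of partitions of size at most $n$ with at most $r$ rows is
bounded by
\[
e^{nt}\prod_{i=1}^r(1-e^{-it})^{-1}.
\]
Take $t=r/n$. Using $(1-e^{-u})^{-1}\leq e/u$ for $0<u\leq1$ and
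$r!\geq(r/e)^r$, we bound this by $(e^3n/r^2)^r$. For
$r\leq\sqrt n/10$ this is at most
$(100e^3)^{\sqrt n/10}<e^{0.8\sqrt n}$. The two columns contribute a
factor of at most $(n+1)^2$.
\end{proof}

\begin{thm}\label{thm:main}
For all sufficiently large $n$ the following hold.
\begin{enumerate}
\item Let $1\leq s\leq n/3$. If $P\in C_n(s)$ and $I$ contains an odd
index larger than $n-s$, then $h_IP\in\cZ_n$.
\item We have
\[
e^{-3\sqrt n}\leq\frac{\dim\cR_n/(\cR_n\cap\cZ_n)}{\dim\cR_n}
\leq e^{-\sqrt n/100}.
\]
\item We have $\dim\cZ_n/\dim H^\bullet(W_n)=1-O(n^{-1/2})$.
\end{enumerate}
\end{thm}
\begin{proof}
For each action one of Propositions \ref{prop:small} and
\ref{prop:big} applies. This proves (1).

For (2), take $s=\lfloor\sqrt n/30\rfloor$. The proportion of subsets
of $\{2,\dots,n\}$ with no odd element larger than $n-s$ is at most
$2^{-\lfloor s/2\rfloor}$. By (1) and Lemma \ref{lem:count}, the
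quotient in (2) is at most
\[
2^{-\lfloor s/2\rfloor}+e^{\sqrt n}/p(n).
\]
On the other hand, the $2^{n-1}$ classes $h_1h_Ic_1^n$ are linearly
independent for the projective action of $SL_{n+1}(\R)$ and a
cocompact lattice \cite{kt}. So the quotient is at least $1/p(n)$.
Both bounds now follow from $\log p(n)\sim\pi\sqrt{2n/3}$.

For (3), let $q(k)=p(k)-p(k-1)$ be the number of partitions of $k$
with no part equal to $1$. It is nondecreasing for $k\geq1$. By
\eqref{eq:vey}, the number of basis elements with $i_1=i\geq2$ is at
most $2^{n-i}i\,q(n)$. Hence $\cR_n$ has codimension $O(2^nq(n))$ in
$H^\bullet(W_n)$. The Hardy--Ramanujan formula gives
$q(n)/p(n)=O(n^{-1/2})$, and we conclude by (2).
\end{proof}

\begin{rmk}
If all indices in $I$ are odd, the class $h_IP$ is defined without a
framing. The proof of (1) then applies on $E$ itself, and shows that
the class vanishes in $H^\bullet(E;\R)$.
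\end{rmk}

\section{The top degree}
In this section $n\geq2$ is arbitrary. The characteristic classes of
foliations with oriented normal bundle form the relative cohomology
$H^\bullet(W_n,SO_n)$. Its top degree is $2n+\dim S_n$, and the map
\[
P\longmapsto v\wedge P
\]
identifies $C_n$ with the cohomology in that degree, as one reads off
from the Hochschild--Serre spectral sequence of $\gl_n\subset W_n$
\cite{fuks}. For odd $n$ the class $v$ is a multiple of
$h_1h_3\cdots h_n$. For even $n$ it is a multiple of
$h_1h_3\cdots h_{n-1}e$, where $e$ is the Euler class. We write
$P[\C P^n]$ for the Chern number of complex projective space.

We keep the notation of Section 3, with $T$ oriented. Let $M$ be $E$
or $\Fr(E)$, or the orientation cover of one of them. We take
$\Phi=P\wedge\psi$, where $P\in C_n$ and $\psi$ is a leafwise closed
form with compact support. For a $G$-invariant Borel set $O\subset T$
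we write $\mu(O)$ for the value of $\mu_v(N,\cdot)$ on the
corresponding saturated set. By Section 2.1, we are free to choose
the metric and the Bott connection separately for each $O$.

\subsection{Reduction to two kinds of orbits}
Call an open orbit \emph{projective} if it is $\R P^n$ or $S^n$ and
$\g$ acts on it through the standard action of $\fsl_{n+1}(\R)$. Call
it \emph{affine} if it is $\R^n$ and $G$ acts on it through the whole
group $\mathrm{Aff}=GL_n^+(\R)\ltimes\R^n$.

\begin{lem}\label{lem:orbits}
The function $\mu$ vanishes on the complement of the union of the
projective and affine orbits.
\end{lem}
\begin{proof}
On $T_d$ with $0<d<n$ we have the invariant subbundle $\tau$. On
$T'_0$ the group acts trivially on the tangent spaces, so any Borel
line field is invariant. By Lemmas \ref{lem:add} and
\ref{lem:density}, only open orbits contribute, and there are
countably many of them.

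Let $O$ be an open orbit with $\mu(O)\neq0$. Let $\g'$ be the
quotient of $\g$ that acts effectively on $O$, and $\h\subset\g'$ an
isotropy algebra. We apply the construction of Section 3.1 to $\g'$
and $z=\h$. By Lemma \ref{lem:add}, $H_z$ acts irreducibly on
$\g'/\h$. By Lemma \ref{lem:geodesic}, $\Sigma$ is the whole space of
metrics. So the image of $H_z$ contains $GL_n^+(\R)$.

Passing to derived algebras, we see that the normalizer
$\mathfrak n$ of $\h$ in $\g'$ acts on $\g'/\h$ through an algebra
containing $\fsl_n(\R)$. The subspace $\mathfrak n/\h$ is invariant
under $H_z$. It is not all of $\g'/\h$, for then $\h$ would be an
ideal, hence zero, and we would have $n=\dim\g'\geq n^2-1$. Thus
$\mathfrak n=\h$.

By a theorem of Lie \cite{lie}, a finite dimensional transitive
algebra of vector fields in dimension $n\geq2$ whose linear isotropy
contains $\fsl_n$ is one of $\fsl_n\ltimes\R^n$, $\gl_n\ltimes\R^n$
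and $\fsl_{n+1}$, acting in the standard way. In the first case $H_z$
acts with determinant one, which we have excluded. In the other two
cases $O$ is the quotient of $\R^n$ or $S^n$ by a group commuting
with the action. Such a group is trivial for $\R^n$, and contained in
$\{\pm1\}$ for $S^n$.
\end{proof}

\subsection{Affine and projective orbits}
An affine orbit need not be closed, so its invariant connection may
be singular along the boundary. We therefore look for primitives that
vanish near the boundary.

\begin{lem}\label{lem:affine}
If $O$ is an affine orbit, then $\mu(O)=0$.
\end{lem}
\begin{proof}
Choose a compactly supported probability measure on $G$ that projects
to the Haar measure of $SO_n\subset\mathrm{Aff}$. Averaging over it,
we get a smooth metric $g$ on $T$ whose restriction to $O$ is
invariant under $SO_n$. Reduce the structure group of the flat
$\mathrm{Aff}$-bundle to $SO_n$, and lift the reduction locally to
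maps $\sigma:U\to G$. The local metrics \eqref{eq:metric} agree over
$O$, and a partition of unity glues them to a smooth metric on $N$.
We use the Bott connection that is Levi-Civita on the fibers.

The reduction assigns to each point of the base an origin $c$ and a
Euclidean metric $q$ in the affine space $O$. Over $O$, the form
$v\wedge P$ is therefore the pull-back of an $\mathrm{Aff}$-invariant
form on the space of triples
\[
(c,q,x)\in\R^n\times S_n\times\R^n .
\]
Its degree is the dimension of this space. So it equals
$f(r)\,\Omega$, where
\[
r=|x-c|_q,\qquad
\Omega=v(q)\wedge\mathrm{vol}_q(c)\wedge\mathrm{vol}_q(x).
\]
The flow
\[
(c,q,x)\longmapsto\big(x+e^{-t}(c-x),\,e^{2t}q,\,x\big)
\]
commutes with $\mathrm{Aff}$, preserves $r$, and multiplies $\Omega$
by $e^{nt}$. Let $Y$ be its generator. With $\varphi$ as in Lemma
\ref{lem:geodesic},
\[
\varphi(r/L)f(r)\,\Omega
=\tfrac1n\,d\big(\varphi(r/L)f(r)\,\iota_Y\Omega\big).
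\]
The primitive is invariant, so it pulls back to the part of $M$ over
$O$. It lies in $\I$, because $Y$ fixes $x$. It vanishes for
$r\geq2L$, so it extends by zero to a smooth form on $M$. Hence
$\varphi(r/L)\,v\wedge P\wedge\psi$ has integral zero over $O$, and
we let $L\to\infty$.
\end{proof}

\begin{thm}\label{thm:top}
Let $n\geq2$ and $P\in C_n$. The class
$v\wedge P\in H^\bullet(W_n,SO_n)$ vanishes on all flat bundles
associated to actions of connected Lie groups on oriented
$n$-manifolds if and only if $P[\C P^n]=0$. If $n$ is odd and
$P[\C P^n]=0$, then $h_IP\in\cZ_n$ for every $I$ that contains all
the odd indices.
\end{thm}
\begin{proof}
Suppose that $P[\C P^n]=0$. If there is no projective orbit, then
$\mu(T)=0$ by Lemmas \ref{lem:orbits} and \ref{lem:affine}. A
projective orbit is compact and open, so it is all of $T$. In that
case we use the round metric. A projective field $Y$ satisfies
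$(L_Y\nabla)(w,w')=a(w)w'+a(w')w$ for some $1$-form $a$. As in
Proposition \ref{prop:big}, the mixed curvature is $R=\xi\cdot1+F$
with
\[
F^k_j=a_j\wedge\theta^k,\qquad \tr F=\xi,\qquad F^2=-\xi F .
\]
It follows that $R^k=\xi^{k-1}R$ and $\tr R^k=(n+1)\xi^k$. These are
the relations satisfied by the Chern character of $\C P^n$. Hence
\[
P(R)=P[\C P^n]\,\xi^n=0 .
\]
In all cases $\int_Mv\wedge P\wedge\psi=0$. Taking $\psi$ closed on
$E$, we see that $v\wedge P$ is exact. For odd $n$ we may pass to the
orientation cover of $T$, work on $\Fr(E)$, and include in $\psi$ the
factors $h_i$ with $i$ even, which are leafwise closed. This proves
the last assertion.

Conversely, take $T=S^n$ and $G=SL_{n+1}(\R)$, and let $X$ be the
locally symmetric space of a torsion free cocompact lattice $\Gamma$.
Then $E=\Gamma\backslash G/SO_n$ is closed, and $v\wedge\xi^n$ is a
volume form on it \cite{kt}. So $v\wedge P$ is not exact if
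$P[\C P^n]\neq0$.
\end{proof}

\end{document}
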